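\documentclass[3p,authoryear,times,final]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\def\ep{\epsilon}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cB{\mathcal{B}}
\def\bu{\mathbf{u}}
\def\bF{\mathbf{F}}
\def\bA{\mathbf{A}}
\def\bM{\mathbf{M}}
\def\bS{\mathbf{S}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}

\begin{document}
\begin{frontmatter}

\title{The two critical values of a planar quadratic contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessonov and Durrett studied a long range sexual reproduction model on $\ZZ^2/L$. They showed that one positive speed for the limiting equation gives a nontrivial stationary distribution when $L$ is large, and conjectured that one negative speed forces extinction from finite sets. We prove the conjecture and find the critical values to second order. All speeds of the limiting equation change sign at the same point $\lambda_*\approx4.205$. The critical values $\lambda_e$, for a nontrivial stationary distribution, and $\lambda_f$, for survival from a finite set, both converge to $\lambda_*$. For smooth kernels, the edge of the particle system in direction $\theta$ reverses its motion at $\lambda_*+(\kappa(\theta)+o(1))L^{-2}$, and we show that $L^2(\lambda_e-\lambda_*)\to\min\kappa$ and $L^2(\lambda_f-\lambda_*)\to\max\kappa$. The function $\kappa$ is not constant when, for example, the kernel is elliptical but not circular. In that case $\lambda_e<\lambda_f$ for all large $L$, and there is an interval of parameters on which both phases are stable.
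\end{abstract}
\end{frontmatter}

\section{Introduction}

In the contact process of \cite{Har74}, particles on $\ZZ^d$ die at a constant rate, and a vacant site is filled at $\lambda$ times the number of its occupied neighbors. Like every attractive growth model it has a largest stationary distribution $\xi^1_\infty$, the limit of the process started from all 1's. Such a model can be supercritical in two senses, so we define
\begin{itemize}
\item $\lambda_e$, the infimum of the $\lambda$ for which $\xi^1_\infty\ne\delta_0$,
\item $\lambda_f$, the infimum of the $\lambda$ for which the process survives with positive probability from some finite set.
\end{itemize}
For the contact process the two numbers agree by duality, see \citep{Lig99}. The corresponding question for other additive systems is taken up by \cite{CS26}. In a quadratic contact process a birth needs two parents, and this argument is not available.

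The first examples, due to \cite{DG85} and \cite{Che92}, descend from the automata of \cite{Too80}. They have $\lambda_e<\infty$, while $\lambda_f=\infty$ because particles can never leave a rectangle. \cite{LGE07} and \cite{GLE09} simulated a model of this kind, with and without hopping. They found that the parameter at which a flat interface stands still depends on its slope. As a result $\lambda_e<\lambda_f$ persists when hopping makes $\lambda_f$ finite, and in between both phases are stable. They call this generic two-phase coexistence. \cite{LS23} conjecture a similar gap for a cooperative contact process, also on numerical evidence.

Rigorous asymptotics for such models come from scaling limits. \cite{DN94} showed that under fast stirring both critical values tend to the point at which the wave of a reaction-diffusion equation changes direction; \cite{Dur26} returns to these models in $d=1$. \cite{Neu94} took a long range limit in $d=1$, and proved that a positive wave speed gives a nontrivial stationary distribution. These limits do not separate $\lambda_e$ from $\lambda_f$.

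We study the planar version of Neuhauser's model introduced by \cite{BD13}. Let $k$ be a bounded, compactly supported probability density on $\RR^2$ with $k(-x)=k(x)$. (They assume symmetry in each axis, which we do not need.) Let $L$ be a positive integer. The state at time $n$ is $\xi_n:\ZZ^2/L\to\{0,1\}$, and one time step has two parts.
\begin{enumerate}[(i)]
\item Each vacant site $x$, with probability $\beta$, attempts a birth. The first parent is the site nearest to $x+U$, where $U$ has density $k$, and the second is a uniformly chosen nearest neighbor of the first. The attempt succeeds if both are occupied.
\item Each particle then dies with probability $\eta$.
\end{enumerate}
All choices are independent. We fix $\eta>0$, vary $\beta$, and put $p=1-\eta$ and $\lambda=\beta p/\eta$. As $L\to\infty$ the density evolves by $u_{n+1}=Q_\lambda[u_n]$, where
\begin{equation}\label{IDE}
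Q_\lambda[u]=pu+\lambda\eta(1-u)\,k*u^2 .
\end{equation}
When $\lambda>4$, the constant solutions are $0$ and the two roots $\rho_u<\rho_s$ of $\lambda u(1-u)=1$, and the theory of \cite{Wei82} gives a speed $c^*(\theta)$ for each direction $\theta\in S^1$. We assume $\eta<1/5$, since otherwise $\lambda\le4$ for every $\beta$.

The main result of \citet[Theorem 4]{BD13} is that if $c^*(\theta)>0$ for some $\theta$, then $\xi^1_\infty\neq\delta_0$ for large $L$. Their Conjecture 1 is that if $c^*(\theta)<0$ for some $\theta$, then the process dies out from finite sets. Like their theorems, we read it as a statement about large $L$. We begin by finding the sign of the speeds. Let $\rho\approx0.6104$ be the root in $(1/2,1)$ of
\begin{equation}\label{rho}
-\log(1-\rho)-\rho-\frac{\rho^2}{2}=\frac{\rho^3}{4(1-\rho)},
\qquad\hbox{and let}\qquad \lambda_*=\frac1{\rho(1-\rho)}\approx4.205 .
\end{equation}

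\begin{theorem}\label{Sign}
For every $\lambda>4$ and $\theta\in S^1$, the speed $c^*(\theta)$ has the sign of $\lambda-\lambda_*$.
\end{theorem}

\begin{theorem}\label{First}
The following hold for $L\ge L_0(k,\eta)$.
\begin{enumerate}[(i)]
\item If $\lambda\ge\lambda_*+L^{-1}\log^2L$, then $\xi^1_\infty$ has density greater than $1/2$, and the process survives with positive probability from some finite set.
\item If $\lambda\le\lambda_*-L^{-1}\log^2L$, then $\xi^1_\infty=\delta_0$, and the process dies out from every finite set.
\end{enumerate}
\end{theorem}

Together these results prove the conjecture, and they add survival from finite sets to the conclusion of the theorem of Bessonov and Durrett. They also show that the situation that motivated that paper, with some speeds positive and others negative, never arises for \eqref{IDE}. Our main result finds it in the particle system, in a window of width $L^{-2}$. In the next two theorems we assume $\eta<1/(1+\lambda_*)$, so that $\lambda_*$ corresponds to some $\beta<1$.

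\begin{theorem}\label{Second}
Let $k$ be $C^\infty$. There is a continuous function $\kappa:S^1\to\RR$, given by \eqref{kappa}, such that
$$
\lim_{L\to\infty}L^2(\lambda_e-\lambda_*)=\min_\theta\kappa(\theta),\qquad
\lim_{L\to\infty}L^2(\lambda_f-\lambda_*)=\max_\theta\kappa(\theta).
$$
If $\lambda=\lambda_*+\sigma L^{-2}$ with $\min\kappa<\sigma<\max\kappa$, then for large $L$:
\begin{enumerate}[(i)]
\item $\xi^1_\infty$ has density greater than $1/2$;
\item the process dies out from every finite set, and from product measure with small enough density the density tends to $0$ exponentially fast;
\item if spontaneous births are added with small enough probability, there are at least two stationary distributions.
\end{enumerate}
\end{theorem}

The proof shows that a flat edge in direction $\theta$ moves at a speed asymptotic to a positive multiple of $(\sigma-\kappa(\theta))L^{-2}$. Thus, at this order, $\lambda>\lambda_e$ when some edge speed is positive, and $\lambda>\lambda_f$ when all of them are. The function $\kappa$ is the sum of two terms. One is due to the distance $1/L$ between the parents, and the other to fluctuations. They scale differently when the kernel is stretched, which gives the following.

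\begin{theorem}\label{Gap}
Let $k_0$ be a $C^\infty$ kernel as above, and let $k(x)=k_0(x_1/\alpha_1,x_2/\alpha_2)/(\alpha_1\alpha_2)$. For all but at most one value of $\alpha_1/\alpha_2$,
$$\lim_{L\to\infty}L^2(\lambda_f-\lambda_e)>0 .$$
If $k_0(x_1,x_2)=k_0(x_2,x_1)$, this holds whenever $\alpha_1\ne\alpha_2$. If $k_0$ is radial, the limit is $J|\alpha_1^{-2}-\alpha_2^{-2}|$, where $J>0$ is the constant \eqref{J} for $k_0$.
\end{theorem}

The proofs have three ingredients.
\begin{enumerate}[(i)]
\item A standing wave at $\lambda_*$ (Section \ref{sec:wave}). Equal area rules like \eqref{rho} are known for related nonlocal equations \citep{EM93,BFRW97,WKN02}, and our barriers are of the type introduced by \cite{FM77}.
\item A comparison that turns the motion of flat edges into survival or extinction (Sections \ref{sec:hydro} and \ref{sec:comp}). Bessonov and Durrett use the model of \cite{BG91} for this. We need to tolerate speeds that tend to $0$, so we use the cycles of \cite{SST22}, a form of the contours of \cite{Too80} and \cite{DG85}, and count only the positions of the errors on them.
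\item An expansion of the edge speed to order $L^{-2}$ (Section \ref{sec:second}), which is the main work. Following a planar wave through a local phase goes back to \cite{Kap97}. For reaction-diffusion equations with noise, see \cite{BH25} for local phases and \cite{BHH25} for corrections to the speed.
\end{enumerate}

Some questions remain. We do not prove that the density is discontinuous at $\lambda_e$ for a fixed $L$, and we do not treat general attractive systems. For radial kernels $\kappa$ is constant, so Theorem \ref{Second} gives only $\lambda_f-\lambda_e=o(L^{-2})$. We expect the lattice to break the tie at a higher order.

\begin{conjecture}
For every smooth kernel, $\lambda_e<\lambda_f$ when $L$ is large.
\end{conjecture}

\section{Standing Waves}\label{sec:wave}

Positive constants $c$, $C$ and $\gamma<1$ may change from line to line, but never depend on $L$ or $\theta$. Choose an integer $r_0$ so that $k(x)=0$ for $|x|>r_0-2$. Given $\theta$, write $x=s\theta+t\theta^\perp=(s,t)$. On functions of $s$, convolution with $k$ acts as convolution with its marginal $k_\theta$, which is bounded and even. We use throughout that $Q_\lambda$ is monotone when $\beta\le1$.

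With $v=u^2$, the equation $Q_\lambda[u]=u$ becomes
\begin{equation}\label{stand}
k*v=g(v),\qquad g(v)=\frac{\sqrt v}{\lambda(1-\sqrt v)} .
\end{equation}
Let $W(v)=\int_0^v(g(r)-r)\,dr$. The number $W(\rho_s^2)$ is positive at $\lambda=4$, strictly decreasing in $\lambda$, and negative for large $\lambda$. Evaluating the integral shows that it vanishes exactly when $\rho_s$ solves \eqref{rho}. From now on $g$ and $W$ refer to $\lambda_*$, and $Q=Q_{\lambda_*}$. Then $W\ge0$ on $[0,\rho^2]$, with equality only at the endpoints.

\begin{lemma}\label{Wave}
For each $\theta$ there is a unique nonincreasing $\phi=\phi(s)$ with $Q[\phi]=\phi$, $\phi(-\infty)=\rho$, $\phi(0)=1/2$ and $\phi(\infty)=0$. It is $C^1$, $w=-\phi'$ is strictly positive, and $\phi$ and $w$ depend continuously on $\theta$ in the uniform norm. If $k$ is smooth, so do all derivatives of $\phi$.
\end{lemma}

\begin{proof}
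Let $v$ be nonincreasing with $v(-\infty)=v_-$ and $v(\infty)=v_+$. If $Y$ has density $k_\theta$, then $k_\theta*v(s)=v_+-\int P(s+Y<s')\,dv(s')$, and $P(s+Y<s')+P(s'+Y<s)=1$. Hence
\begin{equation}\label{area}
\int (k_\theta*v)\,(-dv)=\tfrac12(v_-^2-v_+^2).
\end{equation}

\emph{Existence.} Hold $v=\rho^2$ on $(-\infty,-n)$ and $v=0$ on $(n,\infty)$, and iterate $v\mapsto g^{-1}(k_\theta*v)$ on $[-n,n]$, starting from $\rho^2$. The iterates decrease to a nonincreasing function $v_n$ that solves \eqref{stand} on $[-n,n]$. The functions $k_\theta*v_n$ are uniformly Lipschitz. Translate them so that $k_\theta*v_n(0)=g(1/4)=\rho\rho_u$, and take a subsequential limit. This gives a nonincreasing $v$ that solves \eqref{stand} on a line or half-line, and equals $\rho^2$ to the left of it and $0$ to the right. The limits $v_\pm$ are fixed points of $g$ on either side of $\rho\rho_u$, so $v_-=\rho^2$ and $v_+\in\{0,\rho_u^2\}$.

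In the case of a line, \eqref{area} says that $W(v_+)=W(\rho^2)$, so $v_+=0$. For a half-line $(r,\infty)$, the jump at $r$ contributes $(\rho^2-v(r+))g(v(r+))$ to \eqref{area}. So $W(v_+)\le W(\rho^2)=0$, with strict inequality if the jump is not $0$. For a half-line $(-\infty,r)$ the jump contributes $v(r-)g(v(r-))$, and a nonzero jump gives $W(\rho^2)<0$. So in both cases $v_+=0$ and there is no jump, which makes \eqref{stand} hold everywhere. Take $\phi=\sqrt v$.

\emph{Regularity.} Put $\Phi=k*\phi^2$, so that $\phi=\lambda_*\Phi/(1+\lambda_*\Phi)$. Since $\Phi$ is Lipschitz, so is $v$, and $\Phi'=k_\theta*v'$ is continuous. The nonempty open set $\{\Phi'<0\}=\{v'<0\}$ is preserved by adding any point of the support of $k_\theta$. This support is symmetric and has positive measure, so by Steinhaus' theorem the set is $\RR$.

\emph{Uniqueness.} The derivative of $g^{-1}$ is $0$ at $0$ and $2(1-\rho)<1$ at $\rho^2$. Choose $\delta>0$ so that it is at most $\gamma$ within $\delta$ of these points. Let $\tilde\Phi$ come from a second solution, let $\Phi_h=\Phi(\cdot-h)$, and let $I=\{\delta\le\tilde\Phi\le\rho^2-\delta\}$. Suppose $\tilde\Phi\le\Phi_h$ on $I$. Wherever $\tilde\Phi>\Phi_h$, both values are then within $\delta$ of $0$ or both are within $\delta$ of $\rho^2$. So $\sup(\tilde\Phi-\Phi_h)_+\le\gamma\sup(\tilde\Phi-\Phi_h)_+$, and $\tilde\Phi\le\Phi_h$ everywhere. Take the least $h$ for which $\tilde\Phi\le\Phi_h$ on $I$. The two functions touch, and the contact set is preserved by adding points of the support of $k_\theta$. Hence they coincide.

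\emph{Continuity.} The map $\theta\mapsto k_\theta$ is continuous in $L^1$. A limit of waves solves \eqref{stand} on $\RR$, so it has the right limits at $\pm\infty$ by \eqref{area}, and uniqueness identifies it. Monotonicity makes the convergence uniform. Derivatives are handled by differentiating $\Phi=k_\theta*v$.
\end{proof}

Write $\phi_h(s)=\phi(s-h)$ and $a=p-\lambda_*\eta\Phi\in(0,p]$. The derivative of $Q$ at $\phi$ is the positive operator
\begin{equation}\label{A}
Af=af+\lambda_*\eta(1-\phi)\,k*(2\phi f).
\end{equation}
The function $A1$ tends to $p$ as $s\to\infty$ and to $1-\eta(2\rho-1)/(1-\rho)$ as $s\to-\infty$. So we can fix $s_0$ with $A1\le\gamma$ outside the \emph{core} $\{|s|\le s_0\}$.

\begin{lemma}\label{Barrier}
There are constants $\delta_0\in(0,1/10)$ and $c_1,c_2>0$ such that for $0\le\delta\le\delta_0$,
\begin{equation}\label{relax}
Q[(\phi_h-\delta)_+]\ge\phi_{h-C\delta}-\gamma\delta,\qquad Q[\phi_h+\delta]\le\phi_{h+C\delta}+\gamma\delta .
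\end{equation}
For small $\mu>0$ and $\delta=c_1\mu$,
\begin{equation}\label{move}
\begin{aligned}
Q_\lambda[(\phi_h-\delta)_+]&\ge\phi_{h+c_2\mu}-\delta+c_2\mu&&\hbox{if }\lambda\ge\lambda_*+\mu,\\
Q_\lambda[\phi_h+\delta]&\le\phi_{h-c_2\mu}+\delta-c_2\mu&&\hbox{if }\lambda\le\lambda_*-\mu .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Take $h=0$. We prove the lower bounds, as the upper bounds are symmetric. By Taylor's formula, $Q[(\phi-\delta)_+]\ge\phi-\delta A1-C\delta^2$. This is at least $\phi-\gamma\delta$ outside the core and at least $\phi-C\delta$ inside it. Since $w\ge c$ near the core, \eqref{relax} follows. Raising $\lambda$ by $\mu$ adds $\mu\eta(1-u)k*u^2$, which is nonnegative, and at least $c\mu$ in the core. If $c_1$ is small, the left side of \eqref{move} is therefore at least $\phi-\delta+c\mu$ everywhere. As $w$ is bounded, \eqref{move} holds for small $c_2$.
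\end{proof}

\begin{proof}[Proof of Theorem \ref{Sign}]
We recall the definition from \citet[Section 5]{Wei82}. Take a continuous nonincreasing $f_0$ with $f_0(-\infty)\in(\rho_u,\rho_s)$ that vanishes on $[0,\infty)$. For $c\in\RR$, let $f_{n+1}(s)=\max\{f_0(s),Q_\lambda[f_n](s+c)\}$. The $f_n$ increase to a nonincreasing $f\le\rho_s$. The speed $c^*(\theta)$ is the supremum of the $c$ for which $f(\infty)=\rho_s$, and it does not depend on $f_0$.

If $\lambda>\lambda_*$, take $f_0=(\phi_h-\delta)_+$ with $\delta$ as in \eqref{move} and $h$ very negative. For $c<c_2\mu$ we get $f_n(s)\ge f_0(s-n(c_2\mu-c))$, so $f(\infty)\ge\rho-\delta>\rho_u$. Since $f(\infty)\ge Q_\lambda[f(\infty)]$, this forces $f(\infty)=\rho_s$. Thus $c^*\ge c_2\mu$.

If $\lambda<\lambda_*$, choose $h$ with $f_0\le\phi_h+\delta$. For $c\ge-c_2\mu$, \eqref{move} gives $f_n\le\phi_h+\delta$ for all $n$. Thus $c^*\le-c_2\mu$. At $\lambda_*$, the same arguments with \eqref{relax} give $-C\delta\le c^*\le0$ for every small $\delta$.
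\end{proof}

\section{Hydrodynamic Limit}\label{sec:hydro}

Let $\ep=1/L$ and $m=\lceil\log^2L\rceil$. A quantity is \emph{negligible} if it is $O(L^{-j})$ for every $j$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Our estimates concern at most $L^4$ steps, in a window whose diameter is a fixed power of $L$. Since the range is finite, an estimate at one time leads to an estimate at the next on a window that is smaller by a constant. We leave this shrinking implicit.

Let $k_L(x)$ be the integral of $k$ over $x+[-\ep/2,\ep/2]^2$. For $x\in\RR^2$, define the \emph{birth field}
$$
b_n(x)=\sum_y k_L(y-x)\,\xi_n(y)\cdot\frac14\sum_{z\sim y}\xi_n(z)\ \in[0,1].
$$
Give each site $x$ and each time $n\in\ZZ$ an independent uniform variable $U_n(x)$ and, with probability $\eta$, a death mark. Set $\xi_{n+1}(x)=1$ if there is no death mark at $(x,n+1)$, and either $\xi_n(x)=1$ or $U_{n+1}(x)\le\beta b_n(x)$. This constructs the process monotonically. If $b_n$ is replaced by a deterministic field, we say that the process is \emph{driven} by that field. A driven process has independent sites. After $m$ steps with a field $B$ that is constant in time, its density is $\lambda B/(1+\lambda B)+O(p^m)$.

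Write $\xi\succeq v$ if $\xi$ can be coupled with product measure with density $v$ so that w.o.p.\ it is the larger of the two on the window. Define $\xi\preceq v$ in the same way.

\begin{lemma}\label{Step}
Let $v:\RR^2\to[0,1]$ have a bounded Lipschitz constant, and let $e=C\ep\log L$. If $\xi_0\succeq v$, then $b_0\ge k*v^2-e$ w.o.p.\ and $\xi_1\succeq(Q_\lambda[v]-e)_+$. The corresponding upper bounds hold if $\xi_0\preceq v$.
\end{lemma}

\begin{proof}
By monotonicity we may start from product measure. Then $\EE b_0(x)=k*v^2(x)+O(\ep)$. The variable $b_0(x)$ depends on $O(L^2)$ sites, each of which can change it by $O(\ep^2)$. By the bounded differences inequality, $|b_0-k*v^2|\le e$ w.o.p.\ at all sites of the window. On this event, $\xi_1$ lies between the processes driven by $k*v^2\pm e$, truncated to $[0,1]$.
\end{proof}

Put $\delta_L=c_1\ep\log^2L$. If $\lambda\ge\lambda_*-\ep$, then Lemma \ref{Step} and \eqref{relax} turn the lower bound $(\phi_h-\delta)_+$ into $(\phi_{h-C\delta}-\gamma\delta-Ce)_+$ in one step. Iterating, we find that for $\delta\le\delta_0$,
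\begin{equation}\label{settle}
\xi_0\succeq(\phi_h-\delta)_+\quad\hbox{implies}\quad\xi_m\succeq(\phi_{h-C(\delta+me)}-\delta_L)_+ .
\end{equation}
Each further step keeps $\delta_L$ and lowers $h$ by at most $C\delta_L$. Upper bounds behave symmetrically when $\lambda\le\lambda_*+\ep$.

We say that the front in direction $\theta$ \emph{moves forward} if there are $1\le n\le2L^{3/2}$ and $h'\ge nL^{-9/4}$ such that, for every $h$,
$$\xi_0\succeq(\phi_h-\delta_L)_+\quad\hbox{implies}\quad\xi_n\succeq(\phi_{h+h'}-\delta_L)_+ .$$
It \emph{moves backward} if instead $\xi_0\preceq\phi_h+\delta_L$ implies $\xi_n\preceq\phi_{h-h'}+\delta_L$.

Next we express this motion in terms of local events. Fix $b_-<\rho^2$ with $\lambda_*b_-/(1+\lambda_*b_-)>\rho-\delta_0/2$. Let $\zeta_n$ be the state at time $n$ of the process that starts empty at time $n-m$ and is driven by $b_-$. The \emph{cell} of $z\in\ZZ^2$ is the set of sites in $z+[-1/2,1/2)^2$. At time $n$, a cell is \emph{good for phase 1} if $\xi_n\ge\zeta_n$ on it, and \emph{good for phase 0} if it is empty.

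Let $T_0=L^3$. Phase 1 \emph{advances in direction} $\theta$ if, starting from $\zeta_01_{\{x\cdot\theta\le-3\}}$, the cell of $0$ is good for phase 1 at time $T_0$ w.o.p. Phase 0 advances in direction $\theta$ if, starting from $1_{\{x\cdot\theta>-3\}}$, the cell of $0$ is empty at time $T_0$ w.o.p.

\begin{lemma}\label{Advance}
If $\lambda\ge\lambda_*-\ep$ and the front in direction $\theta$ moves forward, then phase 1 advances in direction $\theta$. If $\lambda\le\lambda_*+\ep$ and the front moves backward, then phase 0 advances in direction $-\theta$. The bounds are uniform in $\theta$ when the hypothesis is.
\end{lemma}

\begin{proof}
For phase 1, we have $\xi_0\succeq(\phi_{-C}-\delta_0)_+$. Apply \eqref{settle}, and then the forward motion as often as it fits before time $T_0-m$. This gains at least $L^{3/4}/2$, and the remaining $O(L^{3/2})$ steps lose $O(L^{1/2}\log^2L)$. By Lemma \ref{Step}, w.o.p.\ $b_n\ge b_-$ on the cell of $0$ for $T_0-m\le n<T_0$. So $\xi_{T_0}\ge\zeta_{T_0}$ there.

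For phase 0, apply Lemma \ref{Step} to constant functions to get $\xi_{n_0}\preceq\rho+\delta_0/2$ for a constant $n_0$. Since $\xi_{n_0}$ vanishes on $\{s>r_0n_0+3\}$, we have $\xi_{n_0}\preceq\phi_C+\delta_0$. Fix a small $\delta>0$. The argument above shows that w.o.p.\ $b_n\le\delta$ on the disc of radius $2r_0m$ for $T_0-m\le n<T_0$.

Let $\Omega_n$ be the event that this bound holds before time $n$. Let $f_n$ and $g_n$ be the maxima of $\EE[\xi_n(y);\Omega_n]$ and of $\EE[\xi_n(y)\xi_n(z);\Omega_n]$, over sites and neighboring pairs within distance $r_0(T_0-n)+1$ of $0$. Given the past, the $\xi_{n+1}(y)$ are independent with means at most $p\xi_n(y)+b_n(y)$. Therefore
$$f_{n+1}\le pf_n+g_n,\qquad g_{n+1}\le2\delta f_n+(p^2+\delta)g_n .$$
For small $\delta$ this linear system decays exponentially, so $f_{T_0}$ is negligible.
\end{proof}

\section{Proof of Theorem \ref{First}}\label{sec:comp}

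\subsection{Errors}

Suppose that one of the phases advances, uniformly, in all directions of a set $\Theta$, which is either $\{\theta,-\theta\}$ or $S^1$. Let $K=2r_0T_0$, and let $\cB_i$ be the set of $z\in\ZZ^2$ whose cells are not good for this phase at time $iT_0$.

For $i\ge1$, call $(z,i)$ an \emph{error} if the event that defines advancing, translated to $z$ and started at time $(i-1)T_0$, fails for some direction in $\Theta$. When $\Theta=S^1$ we use only $O(K)$ directions with spacing at most $1/K$. For phase 1, we also declare an error if $\zeta_{iT_0}$ vanishes on the cell of $z$. The probability of an error is at most a negligible number $q$. Errors are independent if any two of them differ by more than $2K$ in space or by at least $2$ in time. By monotonicity and finite range,
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{if $z\in\cB_i$, $i\ge1$, and $(z,i)$ is not an error, then for every $\theta\in\Theta$ there is a $y\in\cB_{i-1}$ with $|y-z|\le K$ and $(y-z)\cdot\theta\le-1$.}
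\end{equation}
The margin of $3$ in the definition of advancing absorbs the size of the cells and the spacing of the directions. For phase 0, even at an error there is some $y\in\cB_{i-1}$ with $|y-z|\le K$, because births need parents.

When $\cB_0$ is empty, or is a product set of density at most $q$, we also regard the points of $\cB_0\times\{0\}$ as errors. We will use one geometric fact:
\begin{equation}\label{disc}
|z|\ge K^2,\quad|y-z|\le K,\quad(y-z)\cdot z/|z|\le-1\qquad\hbox{imply}\qquad|y|\le|z|-1/2 .
\end{equation}
Indeed, $|y|^2\le|z|^2-2|z|+K^2$.

\subsection{Probability of a chain of errors}

A \emph{chain} from $v_0\in\ZZ^2\times\ZZ$ is a sequence of distinct errors $v_1,\dots,v_j$ with $\sum_{i=1}^j\|v_i-v_{i-1}\|_1\le K^3j$.

\begin{lemma}\label{Chain}
There is a negligible $q_1$ such that, for $j\ge1$, the probability of a chain from $v_0$ with at least $j$ errors is at most $q_1^{\lceil j/K^3\rceil}$.
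\end{lemma}

\begin{proof}
A chain of $j'$ errors has a subsequence of $n=\lceil j'/K^3\rceil$ points separated enough to be independent, with total length at most $K^6n$. There are at most $(CK^{18})^n$ such sequences. Now sum $(CK^{18}q)^n$ over $n\ge\lceil j/K^3\rceil$.
\end{proof}

A \emph{walk} is a sequence in $\ZZ^2\times\ZZ$ whose steps change the time by $\pm1$ and the position by at most $K$. The next lemma is a version of the Toom cycles of \cite{SST22}.

\begin{lemma}\label{Cycle}
Suppose that $\pm\theta\in\Theta$ and that all points of $\cB_0\times\{0\}$ are errors. If $z\in\cB_i$, then for some $j\ge1$ there is a closed walk from $v=(z,i)$ that has at most $4Kj$ steps, stays at times $\le i$, and visits at least $j$ distinct errors.
\end{lemma}

\begin{proof}
Call a closed walk from $v$ that stays at times $\le i$ \emph{admissible} if its local minima in time are errors, and each step either increases $x\cdot\theta$ by at least $1$ or is adjacent to an interior local maximum. Such a walk exists by induction on $i$. If $v$ is an error, take the walk with no steps. Otherwise \eqref{rule} gives points $v_\pm$ at time $i-1$, displaced from $v$ by at least $1$ in the directions $\pm\theta$. Go from $v$ to $v_+$, follow its walk, return to $v$, go to $v_-$, follow its walk, and return to $v$.

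In a shortest admissible walk the local minima are distinct, since the part between two visits to the same minimum could be deleted. If there are $j$ minima, there are $j-1$ interior maxima. So at most $2(j-1)$ steps fail to increase $x\cdot\theta$ by $1$, and each of them decreases it by at most $K$. As the walk is closed, it has at most $2(j-1)(K+1)$ steps.
\end{proof}

\subsection{Comparison Result}

\begin{proposition}\label{Compare}
The following hold for large $L$.
\begin{enumerate}[(a)]
\item If $\lambda\ge\lambda_*-\ep$ and phase 1 advances in directions $\pm\theta$, then $\xi^1_\infty$ has density greater than $1/2$.
\item If $\lambda\ge\lambda_*-\ep$ and phase 1 advances in all directions, then the process survives with positive probability from a finite set.
\item If phase 0 advances in directions $\pm\theta$, then (ii) of Theorem \ref{Second} holds. With rare enough spontaneous births, there is a stationary distribution of density at most $1/4$.
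\item If phase 0 advances in all directions, then $\xi^1_\infty=\delta_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Starting from all 1's, $\cB_0$ is empty. The errors on the walk of Lemma \ref{Cycle} form a chain, so $P(0\in\cB_i)\le q_1$ for all $i$. The density is therefore at least $\rho-\delta_0/2-o(1)>1/2$.

(b) Let $r=2K^2$. By \eqref{rule} and \eqref{disc}, in the absence of errors a good disc of radius at least $r$ gains $1/2$ in radius at each step. Thus a good disc of radius $r$ about $x$ produces good discs of radius $r$ about $x\pm(2r,0)$ after $4r$ steps, provided there is no error within $3r$ of $x$ in that time. These block events hold w.o.p., and their range of dependence, measured in blocks, is bounded independently of $L$. Oriented site percolation with a fixed range of dependence percolates when its density is close enough to $1$ \citep[Section 4]{Dur95}. A good cell is nonempty if it is not an error, so the process survives with positive probability from a fully occupied disc.

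(c) Start from a product measure $\pi$ under which each cell is nonempty with probability at most $q$. If $0\in\cB_n$, there is a walk going down from $(0,n)$ to time $0$ that lies in $\cB_i$ at each time $i$. Apply Lemma \ref{Cycle} at its top, and get $j_1$ errors, all at times at least $n-2Kj_1$. Go down the walk $3Kj_1$ steps, apply the lemma again to get $j_2$ new errors, and continue until time $0$ is passed. All these errors form a chain from $(0,n)$, and there are at least $n/3K$ of them. By Lemma \ref{Chain} the density decays exponentially.

If $F$ is a finite set and $\pi$ has positive density, monotonicity gives
$$P(\xi^F_n\ne\varnothing)\le C_{F,L}\,n^2\,P(\xi^\pi_n(0)=1)/\pi(F\hbox{ is occupied})\to0.$$
With spontaneous births, declare an error also when one of them occurs within distance $K$ of $z$ between times $(i-1)T_0$ and $iT_0$. If they are rare enough, errors still have negligible probability and \eqref{rule} holds. As in (a), the increasing limit from all 0's has density at most $q_1$.

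(d) Fix $r\ge2K^2$ and start from all 1's. After $T_0$ steps there is almost surely a disc of radius $r$ that does not meet $\cB_1$, because all particles in a given disc can die at once. Condition on the configuration at that time, call it time $0$, and let $x_0\in\ZZ^2$ be the center of such a disc.

Suppose $0\in\cB_n$ with $n\ge4|x_0|$. Trace a walk $y_i\in\cB_i$ down from $y_n=0$. Whenever $(y_i,i)$ is not an error and $|y_i-x_0|>r/2$, use \eqref{disc} to move closer to $x_0$ by $1/2$. Let $n'$ be the least $i$ with $|y_i-x_0|\le r/2$, or $n'=n$ if there is none. Let $j$ be the number of errors on the walk at times $1,\dots,n'$. Then
$$r<|y_0-x_0|\le r/2+n'/4+K(j+1)-(n'-1-j)/2 ,$$
so $j\ge(r+n')/6K$. These errors form a chain from $(x_0,0)$. By Lemma \ref{Chain}, the density of $\xi^1_\infty$ is at most $q_1^{r/(6K^4)}$. Let $r\to\infty$.
\end{proof}

To prove Theorem \ref{First}, use \eqref{move} with $\mu=\ep\log^2L$. Since $e\le c_2\mu$ for large $L$, Lemma \ref{Step} shows that all fronts move forward in case (i) and backward in case (ii), with $n=1$ and $h'=c_2\mu$. Lemma \ref{Advance} and Proposition \ref{Compare} complete the proof. \qed

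\section{Proof of Theorem \ref{Second}}\label{sec:second}

In this section $k$ is smooth and $\lambda=\lambda_*+\sigma\ep^2$. Estimates are uniform in $\theta$, in $\sigma$ on bounded sets, and in the position of the lattice relative to the origin. We write $X\prec Y$ if, for every $\delta>0$, $|X|\le L^\delta Y$ w.o.p. Let $N=\lceil L^{3/2}\rceil$.

\begin{proposition}\label{Speed}
There are continuous even functions $\omega>0$ and $\kappa$ on $S^1$ with the following property. Let $\xi_0$ be a product measure whose density is within $\delta_L$ of $\phi$. Then w.o.p., for $N-m\le n\le N$ and throughout the window,
$$b_n(s,t)=\Phi(s-H_n(t))+O(\ep^{3/4}),\qquad H_n(t)=\omega(\theta)\big(\sigma-\kappa(\theta)+o(1)\big)\ep^2N ,$$
where $o(1)$ has a deterministic bound.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Second}]
Suppose $\sigma>\kappa(\theta)$. In the last $m$ steps before time $N$, compare with the process driven by $(\Phi(s-h')-C\ep^{3/4})_+$, where $h'=c\ep^{1/2}$. This gives $\xi_N\succeq(\phi_{h'}-C\ep^{3/4})_+$. By \eqref{settle}, $m$ more steps restore $\delta_L$ at a cost $O(\ep^{3/4})$. So the front moves forward. In the same way, it moves backward if $\sigma<\kappa(\theta)$.

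By Lemma \ref{Advance}, parts (a), (b), (c), (d) of Proposition \ref{Compare} apply when $\sigma>\min\kappa$, $\sigma>\max\kappa$, $\sigma<\max\kappa$, $\sigma<\min\kappa$, respectively. Since the process is monotone in $\lambda$ and in the spontaneous births, all the assertions follow.
\end{proof}

The time $N$ is chosen so that the drift $\ep^2N$ of the front exceeds its fluctuations, which are of order $\ep N^{1/4}$. The square of the displacement is then much larger than $\ep^2$, so we cannot expand about one fixed wave. We will use coordinates that follow the front.

\subsection{The linearized equation}

Differentiating $Q[\phi_h]=\phi_h$ gives $Aw=w$. Put $\psi=2\phi w/(1-\phi)$. For bounded functions of $s$, the identity $Aw=w$ and the symmetry of $k$ give $\int\psi Af=\int\psi f$. Let $\ell(f)=\int\psi f/\int\psi w$.

For functions on the plane, and $|t'-t|\le1$, define
$$\cG f=f(s,t')-f(0,t)\,w(s)/w(0),\qquad[f]_t=\sup_{s,t'}|\cG f| .$$
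We regard $A^n(x,\cdot)$ and $\cG A^n$ as signed measures. For such a measure $\nu$, let $\|\nu\|$ be its total variation and $\|\nu\|_2^2=\sum_j|\nu|(I_j)^2$, where $I_j$ is the strip $\{j\le t<j+1\}$.

\begin{lemma}\label{Linear}
For functions of $s$, $\|A^nf-\ell(f)w\|_\infty\le C\gamma^n\|f\|_\infty$. In particular $A^n1\le C$. For $n\ge2$,
$$\|A^n(x,\cdot)\|_2^2\le Cn^{-1/2},\qquad\|\cG A^n\|\le Cn^{-1/2}\log n,\qquad\|\cG A^n\|_2^2\le Cn^{-3/2}\log^2n .$$
\end{lemma}

\begin{proof}
We use Harris' theorem in the form of \cite{HM11}. Suppose a Markov kernel $P$ satisfies $P\mathcal V\le\gamma\mathcal V+C_0$ for a function $\mathcal V\ge0$. Suppose also that $P(x,\cdot)$ is at least a fixed positive multiple of a fixed probability measure on $\{\mathcal V\le C_1\}$, where $C_1>2C_0/(1-\gamma)$. Then $P^nf$ converges geometrically to its stationary mean in the norm $\sup|f|/(1+\mathcal V)$, with constants that depend only on these data.

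Take $Pf=A(wf)/w$ and $\mathcal V=1/w$. The stationary law is proportional to $\psi w$. The drift condition holds because $A1\le\gamma$ outside the core, and it holds with the same constants, after enlarging $C_0$, for all powers of $P$. The level sets of $\mathcal V$ are compact. Since $k_\theta*k_\theta\ge c$ near $0$, some power of $P$ has a density bounded below on $[-1,1]$ from every point of the required level set. The theorem, applied to this power and to $f/w$, gives the first claim.

Choose a small square $Z$, with sides parallel to $\theta$ and $\theta^\perp$, on which $k\ge c$. Let $A_1f(x)=c1_{\{|s|\le s_0\}}\int_Zf(x+y)\,dy$, with $c$ so small that $A_0=A-A_1$ is positive. For small $\delta>0$,
$$(A_0+A_1/2)(w+\delta)\le\gamma(w+\delta).$$
In the core this holds because $A_1w\ge c$, and outside it because $A1\le\gamma$ and $w$ is bounded. Hence $(A_0+A_1/2)^n1\le C\gamma^n$. So in the expansion of $(A_0+A_1)^n$, the words with fewer than $cn$ factors $A_1$ have exponentially small total mass, if $c$ is small.

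Each factor $A_1$ contains an average over an interval in $t$, and this average commutes with $A_0$ and $A_1$. The density of a sum of $cn$ independent uniform variables has supremum and total variation $O(n^{-1/2})$. Therefore
$$A^n(x,I_j)\le Cn^{-1/2},\qquad|A^nf(s,t+r)-A^nf(s,t)|\le C(1+|r|)n^{-1/2}\|f\|_\infty .$$
The first of these gives the bound on $\|A^n(x,\cdot)\|_2$.

Now let $\|f\|_\infty\le1$ and $i=\lceil C\log n\rceil$. Within the range of $A^i$, the function $A^{n-i}f$ is within $Cin^{-1/2}$ of a function of $s$ alone. Applying $A^i$ to that function gives a multiple of $w$, up to $O(\gamma^i)$. Since $\cG w=0$, this bounds $\|\cG A^n\|$. Finally, splitting $A^n$ into two halves gives $|\cG A^n|(I_j)\le Cn^{-1}\log n$, and the last bound follows.
\end{proof}

\subsection{The fluctuation fields}

Let $\cF_n$ be the history up to time $n$. On all of $\RR^2$ define
$$a_n=p-\lambda\eta b_n\in[0,p],\qquad u_0=\phi,\qquad u_{n+1}=a_nu_n+\lambda\eta b_n .$$
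Each derivative of $b_n$ is bounded uniformly in $n$ and $L$. Since $a_n\le p<1$, the same is true of $u_n$. So by interpolation, a bound $\alpha$ on $|u_n-\phi_h|$ gives a bound $C_\delta\alpha^{1-\delta}$ on its $C^3$ norm, for every $\delta>0$.

On the lattice put $D_n=\xi_n-u_n$. For nonempty $\Lambda\subset\{-2,\dots,2\}^2$, put $D^\Lambda_n(y)=\prod_{z\in\Lambda}D_n(y+\ep z)$. Given $\cF_n$, the $D_{n+1}(y)$ are independent with means $a_nD_n$. Hence
\begin{equation}\label{DL}
D^\Lambda_{n+1}(y)=\prod_{z\in\Lambda}a_n(y+\ep z)\cdot D^\Lambda_n(y)+M^\Lambda_{n+1}(y),\qquad\EE[M^\Lambda_{n+1}\mid\cF_n]=0 .
\end{equation}
We identify a lattice field $f$ with the measure $\ep^2\sum_yf(y)\delta_y$. Write $\|\cdot\|_3$ for the $C^3$ norm. Write $\|\nu\|_{-3}$ for the supremum of $|\langle\nu,f\rangle|$ over $f$ with $\|f\|_3\le1$ supported in a unit disc. Both are taken in the region under discussion. Let $d_n=\max_\Lambda\|D^\Lambda_n\|_{-3}$.

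\begin{lemma}\label{Noise}
We have $\|M^\Lambda_n\|_{-3}\prec\ep$ and $(d_n-C(n+1)^3p^nd_0)_+\prec\ep$. For the initial states of Proposition \ref{Speed}, $d_n\prec\ep$.
\end{lemma}

\begin{proof}
Given the past, the $M^\Lambda_n(y)$ are bounded, centered and finitely dependent. By Hoeffding's inequality, their pairing with a fixed bounded function of bounded support is $\prec\ep$. Expand a $C^3$ test function in a Fourier series times a fixed cutoff. The coefficients are $O((1+|j|)^{-3})$, $j\in\ZZ^2$. Use Hoeffding's bound for $|j|\le L$ and the trivial bound for $|j|>L$. This proves the first claim.

The second follows by iterating \eqref{DL}, since a product of $n$ of the coefficients has $C^3$ norm at most $C(n+1)^3p^n$. Initially $D_0^\Lambda$ is finitely dependent with mean $O(\delta_L)$, so $d_0\prec\ep$.
\end{proof}

Let $E_n$ be the measure with mass $\ep^2D_n(y)D_n(z)/2$ at the midpoint of each edge $\{y,z\}$. Substitute $\xi_n=u_n+D_n$ in the definition of $b_n$. We have $\ep^{-2}k_L=k+\ep^2\Delta k/24+O(\ep^4)$, and the average of $u$ over four neighbors is $u+\ep^2\Delta u/4+O(\ep^4)$. Riemann sums of smooth compactly supported functions have negligible error. In the terms that contain $D_n$, first order corrections cancel by symmetry about the site or the midpoint. This gives, in $C^3$,
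\begin{equation}\label{bexp}
b_n=k*(u_n^2+2u_nD_n+E_n)+\ep^2\Big(\tfrac1{24}\Delta(k*u_n^2)+\tfrac14k*(u_n\Delta u_n)\Big)+O(\ep^2d_n+\ep^4).
\end{equation}

Give triples $\bu=(u,D,E)$ the norm $\|u\|_3+\|D\|_{-3}+\|E\|_{-3}$. Define the polynomial map
$$\bF(u,D,E)=(\tilde au+\lambda_*\eta\tilde b,\ \tilde aD,\ \tilde a^2E),\qquad\tilde b=k*(u^2+2uD+E),\quad\tilde a=p-\lambda_*\eta\tilde b .$$
It is smooth in this norm, has finite range, and commutes with translations. By \eqref{DL} and \eqref{bexp}, $\bu_n=(u_n,D_n,E_n)$ satisfies
\begin{equation}\label{rec}
\bu_{n+1}=\bF(\bu_n)+\ep^2\bS(u_n)+\bM_{n+1}+O(\ep^2d_n+\ep^4).
\end{equation}
Here $\bM$ has first component $0$, and its other components are the martingale differences in \eqref{DL} for sites and for edges. The source is $\bS(u)=(S(u),0,0)$, with
$$S(u)=\eta(1-u)\Big[\sigma k*u^2+\lambda_*\big(\tfrac1{24}\Delta(k*u^2)+\tfrac14k*(u\Delta u)\big)\Big].$$
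In particular, $u_{n+1}=Q[u_n]+O(d_n+\ep^2)$.

Write $\bF((\phi,0,0)+X)=(\phi,0,0)+\bA X+\bF_2(X)+O(\|X\|^3)$, with $\bF_2$ quadratic. Then
$$\bA(X,D,E)=\big(AX+\lambda_*\eta(1-\phi)\,k*(2\phi D+E),\ aD,\ a^2E\big).$$
The powers of $\bA$ are uniformly bounded. Indeed, the last two components decay geometrically, Lemma \ref{Linear} bounds the first in the uniform norm, and its derivatives are then bounded because $a\le p$ and $k$ is smooth.

\subsection{The position of the front}

Suppose that $u$ is $C^1$-close to $\phi$ on $[-1,1]\times\{t\}$. Let $H(t)$ be the unique solution of $u(H(t),t)=1/2$ in $[-1,1]$, and put
$$V[u](s,t)=u(s+H(t),t)-\phi(s)+H(t)w(s).$$
Otherwise put $V[u](s,t)=0$. Near $\phi$, this map has the following properties.
\begin{enumerate}[(V1)]
\item $V[u](0,t)=H(t)w(0)$, and $V[u(\cdot-h\theta)]=V[u]+hw$ for small $h$.
\item $V[\phi+X]=X+V_2(X)+O(\|X\|_3^3)$, where $V_2(X)=\frac12\phi''h_1^2+h_1\partial_sX$ and $h_1=X(0,t)/w(0)$.
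\item $V$ is Lipschitz in the uniform norm on sets that are bounded in $C^1$.
\item $|u(s,t')-\phi(s-H(t))|\le C[V[u]]_t$ for $|t'-t|\le1$.
\end{enumerate}
The first three follow from the definition and Taylor's formula. For (V4), note that
$$\cG V[u]=u(s+H(t'),t')-\phi(s)+(H(t')-H(t))w(s),$$
and take $s=0$ first to bound $H(t')-H(t)$.

Since $Aw=w$, (V1) shows that $V[Qu]-AV[u]$ does not change when $u$ is shifted in $s$. With (V2), this gives
\begin{equation}\label{quad}
V[Qu]-AV[u]=O(\|u-\phi_h\|_3^2)\quad\hbox{for every small }h .
\end{equation}
Here the norm is needed only on a strip of bounded width about $t$. So only the local shape of the front matters in \eqref{quad}, and not its displacement.

Put $V_n=V[u_n]$ and $R_n=V_n-AV_{n-1}$. Since $V_0=0$,
\begin{equation}\label{duh}
V_n=\sum_{j=1}^nA^{n-j}R_j .
\end{equation}

\subsection{Expansion over short times}

Let $\chi=\phi(1-\phi)$. Let $\dot W_n$ and $\dot W_n'$ be independent Gaussian white noises on $\RR^2$, with intensities $(1-a^2)\chi$ and $(1-a^4)\chi^2/2$. Starting from $0$, define
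\begin{equation}\label{gauss}
\bY_{n+1}=\bA\bY_n+(0,\dot W_{n+1},\dot W'_{n+1}),\qquad
\bZ_{n+1}=\bA\bZ_n+\EE\bF_2(\bY_n)+\bS(\phi).
\end{equation}
Every product in $\bF_2$ has at most one factor that is not smooth, so these are well defined. Let $Y_n$ and $Z_n$ be the first components, and put $\Gamma_n=Z_n+\EE V_2(Y_n)$. This is a function of $s$ that does not depend on $L$, and $|\Gamma_n|\le Cn^C$.

We have $Y_{n+1}=AY_n+G_n$, where $G_n$ is a smooth Gaussian field. The covariance of $G_i(x)$ and $G_j(y)$ is $O(p^{|i-j|})$, and vanishes when $|x-y|>2r_0$. By Lemma \ref{Linear}, $\EE Y_n(x)^2\le C\sqrt n$. Differentiating the recursion gives the same bound for $\partial_sY_n$. Hence
\begin{equation}\label{GZ}
\Gamma_n=Z_n+O(\sqrt n).
\end{equation}

Fix a small $\tau>0$ and let $\alpha=\ep^{1-3\tau}$. The constants $C$ in exponents below are absolute, and $\tau$ is chosen so that $C\tau<1/20$ for all of them. Say that the process is \emph{flat} at $(n,t)$ if, for some $|h|\le\ep^{1/5}$, both $\|u_n-\phi_h\|_3$ and $d_n$ are at most $\alpha$ on the strip $|t'-t|\le4r_0\ep^{-\tau}$.

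\begin{lemma}\label{Expand}
Let $m\le T\le\ep^{-\tau}$. Condition on a state that is flat at $(n_0,t)$, and let $\hat u_n$ be the first component of $\bF^n(\bu_{n_0})$. At bounded transverse distance from $t$, and for $n\in\{T-1,T\}$,
\begin{equation}\label{weak}
\EE[V_{n_0+n}\mid\cF_{n_0}]=V[\hat u_n]+\ep^2\Gamma_n+O(\ep^{3-C\tau}).
\end{equation}
Moreover, $\|\hat u_n-\phi_h\|_3\le C\alpha$, each derivative of $\hat u_n$ is bounded, $\hat u_T-Q[\hat u_{T-1}]$ is negligible, and $R_{n_0+T}\prec\ep$.
\end{lemma}

\begin{proof}
Relabel $n_0$ as $0$. By (V1) and translation invariance we may take $h=0$. Let $X_n$ and $\hat X_n$ be the deviations of $\bu_n$ and $\bF^n(\bu_0)$ from $(\phi,0,0)$, and let $\tilde Y_n=\sum_{j\le n}\bA^{n-j}\bM_j$. By Lemma \ref{Noise}, w.o.p.\ $\sum_{j\le T}\|\bM_j\|\le\alpha$ and $d_n\le C\alpha$. Since $\|\bA^n\|\le C$ and $T\alpha^2=o(\alpha)$, induction in \eqref{rec} gives, w.o.p.,
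$$\|X_n\|+\|\hat X_n\|\le C\alpha,\qquad X_n-\hat X_n=\tilde Y_n+O(T\alpha^2).$$
The last two components of $\hat X_n$ are multiplied at each step by smooth functions of modulus at most $p+C\alpha$, so they are negligible at time $T-1$. This gives the assertions about $\hat u$, its derivatives being bounded for the same reason as those of $u_n$. Also $d_{T-1}\prec\ep$ by Lemma \ref{Noise}, so (V3) and \eqref{quad} give $R_T=O(\alpha^2+d_{T-1})\prec\ep$.

Subtract the second order expansions of the two recursions and take expectations. Exceptional events contribute negligibly, because all quantities are bounded by a power of $L$. The mixed quadratic term drops out, because $\hat X_n$ is $\cF_0$-measurable and $\EE\tilde Y_n=0$. Using (V2) in the same way, and writing a superscript $(1)$ for first components, we get
\begin{align*}
\EE(X_{n+1}-\hat X_{n+1})&=\bA\,\EE(X_n-\hat X_n)+\EE\bF_2(\tilde Y_n)+\ep^2\bS(\phi)+O(T\alpha^3),\\
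\EE V_n&=V[\hat u_n]+\EE(X_n-\hat X_n)^{(1)}+\EE V_2(\tilde Y_n^{(1)})+O(T\alpha^3).
\end{align*}
It remains to show that $\tilde Y_n$ can be replaced by $\ep\bY_n$ in the two quadratic terms, with an error $O(T^C\ep^2\alpha)$.

Martingale differences at different times are orthogonal. At a given time $j$, the differences attached to two sites or edges are conditionally independent unless these share a site. So each quadratic term, after testing the measure-valued components against a $C^3$ function, is a sum over $j\le n$ of terms
$$\ep^4\sum_yf(y)\,\EE\,\mathrm{Cov}\big(M^\Lambda_j(y),M^{\Lambda'}_j(y)\mid\cF_{j-1}\big).$$
Here $\Lambda$ and $\Lambda'$ are overlapping sites or edges, and $f$ is deterministic, with $C^3$ norm and area of support $O(T^C)$. Replacing nearby arguments in $f$ by $y$ changes it by $O(\ep T^C)$.

The conditional covariance is a polynomial in the values of $u_{j-1}$, $b_{j-1}$ and $D_{j-1}$ at three or fewer sites. Using $D^2=u(1-u)+(1-2u)D$, write it as $c_\varnothing+\sum_{\Lambda''}c_{\Lambda''}D^{\Lambda''}_{j-1}$, where the coefficients are smooth in $y$. The terms with $\Lambda''\neq\varnothing$ contribute $O(T^C\ep^2\alpha)$, since $d_{j-1}\le C\alpha$ w.o.p.

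The term $c_\varnothing$ is the average of the conditional covariance over product measure with density $u_{j-1}$, with $b_{j-1}$ held fixed. Up to $O(\alpha)$ we may evaluate it at $u=\phi$, $b=\Phi$ and $\lambda=\lambda_*$. That product measure is invariant for the process driven by $\Phi$. Under it, $D^\Lambda$ and $D^{\Lambda'}$ have covariance $\chi^{|\Lambda|}1_{\{\Lambda=\Lambda'\}}+O(\ep)$. So \eqref{DL} gives
$$c_\varnothing=(1-a^{2|\Lambda|})\chi^{|\Lambda|}1_{\{\Lambda=\Lambda'\}}+O(\alpha).$$
There are two edges per site, each with weight $1/2$ in $E_n$. Replacing the sums over $y$ by integrals, we obtain exactly the intensities in \eqref{gauss}.
\end{proof}

\subsection{The speed of the front}

\begin{proof}[Proof of Proposition \ref{Speed}]
\emph{Step 1: concentration.} Fix a small $\delta\in(0,\tau/10)$ and let $\bar R_j=R_j1_{\{|R_j|\le\ep^{1-\delta}\}}$. For a lag $T\le\ep^{-\tau}$ and deterministic signed measures $\nu_j$,
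\begin{equation}\label{azuma}
\sum_{T<j\le N}\big\langle\nu_j,\bar R_j-\EE[\bar R_j\mid\cF_{j-T}]\big\rangle\prec T^2\ep^{1-\delta}\Big(\sum_j\|\nu_j\|_2^2\Big)^{1/2}.
\end{equation}
To see this, note that given $\cF_{j-T}$, the restrictions of $\bar R_j$ to strips more than $CT$ apart are independent. Split the sum according to $j$ modulo $T$ and the index of the strip modulo $CT$, and apply Azuma's inequality to each part.

We use \eqref{azuma} with $\nu_j=A^{n-j}(x,\cdot)$ or $\cG A^{n-j}$, for all $n\le N$ and all points of a grid of mesh $L^{-10}$. The functions $V_n$ and $V[\hat u_n]$ are Lipschitz near the front, so bounds for them on the grid hold everywhere.

Let $r_T=\Gamma_T-A\Gamma_{T-1}$ and $m\le T\le\ep^{-\tau}$. If the process is flat at $(j-T,t)$, then Lemma \ref{Expand} gives
\begin{equation}\label{drift}
\EE[\bar R_j\mid\cF_{j-T}]=V[Q\hat u_{T-1}]-AV[\hat u_{T-1}]+\ep^2r_T+O(\ep^{3-C\tau}).
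\end{equation}
By \eqref{quad}, this is $O(\ep^{2-C\tau})$.

\emph{Step 2: the front stays flat.} Work on the event that \eqref{azuma} holds with $T=m$, and that $d_j\le\ep^{1-\delta/2}$ for $j\le N$. We show by induction on $n\le N$ that $u_n$ is $C^1$-close to $\phi$, $[V_n]_t\le\ep^{1-2\delta}$, and $|V_n|\le\ep^{1/4}$.

Assume this before time $n$. By (V1), (V4) and interpolation, the process is flat at all earlier times. So $u_n=Q[u_{n-1}]+O(\ep^{1-\delta/2})$ is $C^1$-close to $\phi$. By (V3) and \eqref{quad}, $R_j=\bar R_j$ for $j\le n$. In \eqref{duh}, bound the first $m$ terms directly, and write each of the others as a centered term plus $\EE[\bar R_j\mid\cF_{j-m}]$. Lemma \ref{Linear}, \eqref{azuma} and \eqref{drift} give
$$[V_n]_t\le\ep^{1-3\delta/2}+\ep^{2-C\tau}N^{1/2},\qquad|V_n|\le\ep^{1-3\delta/2}N^{1/4}+\ep^{2-C\tau}N .$$
Since $N\sim\ep^{-3/2}$, this closes the induction. As $\delta$ was arbitrary, $[V_n]_t\prec\ep$ and $R_n\prec\ep$.

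Below we use that a bound which holds w.o.p., for a variable bounded by a power of $L$, also holds w.o.p.\ for its conditional expectations, up to a negligible term. This follows from Markov's inequality. In particular we may drop the bar from $\bar R_j$.

\emph{Step 3: the mean drift.} Let $L^{\tau/3}\le T\le L^\tau$ and $T<n\le N$, and start $\hat u$ at time $n-T$. We claim that
\begin{equation}\label{forget}
[V[\hat u_{T-1}]]_t\prec\ep T^{-1/4}.
\end{equation}
By \eqref{weak}, $V[\hat u_{T-1}]=\EE[V_{n-1}\mid\cF_{n-T}]+O(\ep^{2-C\tau})$. Split the sum \eqref{duh} for $\cG V_{n-1}$ at $j=n-T+m$. The later terms have total conditional mean $O(\ep^{2-C\tau})$, by \eqref{drift} with lag $m$. Estimate the earlier terms as in Step 2. They involve only powers $A^i$ with $i\ge T/2$, and
$$\sum_{i\ge T/2}\|\cG A^i\|_2^2\le CT^{-1/2}\log^2T .$$
So their sum is $\prec\ep T^{-1/4}+\ep^{5/4-C\tau}$, which proves \eqref{forget}.

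By (V4), interpolation and \eqref{quad}, the first two terms on the right of \eqref{drift} together are $\prec\ep^2T^{-1/2}$. Therefore, w.o.p.,
\begin{equation}\label{mean}
\EE[R_n\mid\cF_{n-T}]=\ep^2\big(r_T+O(L^{-\tau/7})\big).
\end{equation}

Take expectations in \eqref{mean} with $n=N$. For any two lags $T,T'$ in $[L^{\tau/3},L^\tau]$, we get $r_T-r_{T'}=O(L^{-\tau/7})$ on the window. By Lemma \ref{Linear}, $\ell(f)=A^mf(0)/w(0)+O(\gamma^m\|f\|_\infty)$, so also $\ell(r_T)-\ell(r_{T'})=O(L^{-\tau/7})$. The numbers $\ell(r_T)$ do not depend on $L$. Applying this with $L,L^2,L^4,\dots$ shows that they converge, uniformly in $\theta$, to a limit $v$. Since $\ell(r_T)=\ell(\Gamma_T)-\ell(\Gamma_{T-1})$, \eqref{GZ} gives
$$v=\lim_{T\to\infty}\ell(Z_T)/T .$$
Each $\ell(Z_T)$ is continuous in $\theta$ by Lemma \ref{Wave}, so $v$ is too.

\emph{Step 4: the displacement.} Let $T=\lfloor L^\tau\rfloor$ and $N-m\le n\le N$. In \eqref{duh}, the first $T$ terms contribute $\prec T\ep$. The other terms, centered with lag $T$, contribute $\prec T^2\ep N^{1/4}$. Both are $o(\ep^2N)$. By \eqref{mean} and Lemma \ref{Linear}, the conditional means contribute $\ep^2N(vw+o(1))$. So $H_n(t)=V_n(0,t)/w(0)=(v+o(1))\ep^2N$. By (V4), Step 2 and \eqref{bexp}, $b_n-\Phi(s-H_n(t))\prec\ep$.

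\emph{Step 5: the constant.} Write $Z_n=z_n+\sum_{j<n}A^jS(\phi)$, where $z_n$ is the first component of the solution of \eqref{gauss} without the source $\bS(\phi)$. Then $v=\ell(S(\phi))+\lim\ell(z_n)/n$.

We have $\psi(1-\phi)=-(\phi^2)'$. By \eqref{area}, $-\int\Phi(\phi^2)'=\rho^4/2$. Since $k$ is even, $\int\Phi''(\phi^2)'=0$. Finally, using $\lambda_*\Phi'=\phi'/(1-\phi)^2$ and integrating by parts,
$$-\lambda_*\int(\phi^2)'\,k*(\phi\phi'')=-\int\frac{\phi\,\phi'\phi''}{(1-\phi)^2}=-\frac12\int\frac{1+\phi}{(1-\phi)^3}\,w^3 .$$
Hence $v=\omega(\theta)(\sigma-\kappa(\theta))$, where $\omega=\eta\rho^4/(2\int\psi w)$,
\begin{equation}\label{kappa}
\kappa(\theta)=J(\theta)+I(\theta),\qquad I(\theta)=-\frac{2}{\eta\rho^4}\lim_{n\to\infty}\frac1n\int\psi z_n\,ds ,
\end{equation}
and
\begin{equation}\label{J}
J(\theta)=\frac1{4\rho^4}\int\frac{1+\phi}{(1-\phi)^3}\,w^3\,ds>0 .
\end{equation}
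These functions are even because $k$ is.
\end{proof}

\section{Proof of Theorem \ref{Gap}}

Let $B$ be an invertible matrix and $k(x)=k_0(B^{-1}x)/|\det B|$. Mark the quantities for $k_0$ with a subscript $0$. Composition with $B^{-1}$ conjugates the maps $Q$ and $\bF$ for $k_0$ to those for $k$. Put $\varrho=|B^{-\top}\theta|$ and $\theta'=B^{-\top}\theta/\varrho$. The wave of $k$ in direction $\theta'$ is then $s\mapsto\phi_0(\varrho s)$, where $\phi_0$ is the wave of $k_0$ in direction $\theta$. By \eqref{J}, $J(\theta')=\varrho^2J_0(\theta)$.

Composing a white noise with $B^{-1}$ multiplies its intensity by $|\det B|$. So the field $\bY_n$ for $k$ has the law of $|\det B|^{-1/2}$ times the field for $k_0$ composed with $B^{-1}$. Since $z_n$ is quadratic in the noise, $z_n(s)=z_{0,n}(\varrho s)/|\det B|$. Also $\psi(s)=\varrho\psi_0(\varrho s)$. Therefore $I(\theta')=I_0(\theta)/|\det B|$, and
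\begin{equation}\label{scale}
\kappa(\theta')=|B^{-\top}\theta|^2J_0(\theta)+I_0(\theta)/|\det B| .
\end{equation}

Now take $B=\mathrm{diag}(\alpha_1,\alpha_2)$, and let $e_1,e_2$ be the coordinate directions. Then
$$\alpha_1\alpha_2\big(\kappa(e_1)-\kappa(e_2)\big)=\frac{\alpha_2}{\alpha_1}J_0(e_1)-\frac{\alpha_1}{\alpha_2}J_0(e_2)+I_0(e_1)-I_0(e_2).$$
Since $J_0>0$, the right side is strictly decreasing in $\alpha_1/\alpha_2$, and vanishes at only one value. For every other value $\kappa$ is not constant, and Theorem \ref{Second} gives $L^2(\lambda_f-\lambda_e)\to\max\kappa-\min\kappa>0$.

The transformation rules for $J$ and $I$, applied to orthogonal matrices, show that both inherit the symmetries of the kernel. If $k_0$ is symmetric in its two arguments, the exceptional ratio is therefore $1$. If $k_0$ is radial, then $J_0$ and $I_0$ are constant, and \eqref{scale} gives $\max\kappa-\min\kappa=J_0|\alpha_1^{-2}-\alpha_2^{-2}|$. \qed

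\end{document}
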